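\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\VV}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sym}{\R^{d\times d}_{\mathrm{sym}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vc}{vec}
\DeclareMathOperator{\diag}{diag}

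\title{A short proof of the efficiency bounds for covariance estimation under noise and asynchronicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parametric and the semi-parametric convolution theorem of Holtz (2018) are derived by one short argument, for the discrete observations as well as in sequence space. In all these models the covariance of the data is an increasing affine function of the parameter. Local asymptotic normality then follows from the leading term of its log-determinant, whose Hessian determines the Fisher information. This term is a Riemann sum in the parametric case and comes from Euler's product for $\sinh$ in the asynchronous case. No asymptotic equivalence of experiments is used, and the covolatility and the sampling densities need only be continuous.
\end{abstract}

\section{Introduction}
This paper is concerned with the best possible precision for estimating the covariance structure of a Gaussian signal that is sampled at high frequency on $[0,1]$ and observed with additive errors. The leading application is the integrated covolatility of several asset prices, which are recorded at different times and under microstructure noise.

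For a scalar Gaussian martingale with parametric volatility, \citet{GJ} proved local asymptotic normality (LAN) at rate $n^{-1/4}$. \citet{Reiss} treated nonparametric volatility by means of asymptotic equivalence. In several dimensions, \citet{BHMR} gave an estimator and a matching Cram\'er--Rao bound, and \citet{Ogihara} proved LAN in a parametric bivariate model. Scalar fractional signals are covered by \citet{SSH} and \citet{ST}.

\citet{Holtz} established two general convolution theorems. The first concerns the scale matrix of a Gaussian signal with regularly varying spectrum, the second the integrated covolatility under asynchronous sampling. We know of no other proof of either in this generality. His route to the second theorem leads through four approximations in Le Cam's distance: the data are made continuous in time, the coefficients are frozen on shrinking blocks, the statistics that couple neighbouring blocks are simulated from the others, and the noise levels are replaced by their limits. The parametric likelihood expansion is then applied on all blocks at once.

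Our purpose is to prove both theorems without any comparison of experiments. After standardising the noise, the data have law $\NN(0,\Id+K_n(\Sigma))$, where $K_n$ is linear and preserves positivity. We show that for such models
\begin{equation}\label{idea}
r_n^2\log\det(\Id+K_n(\Sigma))\to\Phi(\Sigma)\quad\text{for all }\Sigma
\end{equation}
implies LAN with rate $r_n$ and information $-\frac12\Phi''(\Sigma)$. Terms linear in $\Sigma$ may even be ignored in \eqref{idea}. This condition involves a single deterministic number, which is monotone in $\Sigma$ and has to be known only up to $o(r_n^{-2})$. In the asynchronous model an error of $o(\sqrt n)$ is therefore allowed, and a sandwich between step functions with a \emph{fixed} number of steps suffices.

Several ingredients have a history. Expanding a Gaussian likelihood in eigenvalues is standard, cf.\ \citet{GJ}, who also enclose their model between two simpler ones made of blocks. Reading a central limit theorem off a limiting free energy is in the spirit of \citet{Bryc}. Blockwise Brownian bridges and Hilbert--Schmidt bounds for covariance kernels are used by \citet{Reiss} and \citet{Holtz}. Proposition~\ref{PropWeyl} is an integrated form of Weyl's eigenvalue law, proved by the classical bracketing method, cf.\ \citet[Chapter~VI]{CH}. Our contribution is the reduction of the two theorems to \eqref{idea}. The efficient estimators and the equivalence statements in \citet{Holtz} are separate results, which we neither use nor reprove.

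Section~\ref{SecMain} presents the models and the theorems. Section~\ref{SecPar} states the LAN criterion and verifies the parametric theorem, and Section~\ref{SecSemi} verifies the semi-parametric one. The Appendix lists the textbook facts we rely on and proves the auxiliary statements.

\section{Methodology and main results}\label{SecMain}
\subsection{Notation}
The Hilbert--Schmidt norm of a matrix or operator is written $\|\cdot\|$. For an integral operator it equals the $L^2$-norm of the kernel. Symmetric matrices and operators are ordered as quadratic forms, and matrix-valued functions pointwise. The symmetric $d^2\times d^2$-matrix $\ZZ$ is defined by $\ZZ\vc(A)=\vc(A+A^\top)$. It commutes with every $A^{\otimes2}:=A\otimes A$. A \emph{covariance operator} is a self-adjoint trace class operator $K\geq0$. If its eigenvalues are $\mu_i$, we set
\[D(K):=\log\det(\Id+K)=\sum_i\log(1+\mu_i).\]

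Let $\VV:=\Sym$ in the parametric case and $\VV:=C([0,1],\Sym)$ in the semi-parametric case, and let $\VV_+$ consist of the positive-definite elements. The law of the data under $A\in\VV_+$ is $P^n_A$. Throughout we fix $\Sigma\in\VV_+$ and a convex cone $\HH\subseteq\VV$ of directions, with $0\in\HH$, whose span is dense in $\VV$ for the norm $\|\cdot\|$, respectively $\|\cdot\|_{L^2}$. Given a rate $r_n\to0$, estimators $\hat\vartheta_n$ of $\psi(\Sigma)$ are \emph{regular} if, under $P^n_{\Sigma+r_nH}$, the errors $r_n^{-1}(\hat\vartheta_n-\psi(\Sigma+r_nH))$ have the same limit law for all $H\in\HH$.

\subsection{Parametric model}
Let $G$ have $d$ independent components, each a centred Gaussian process with covariance function $\kappa$ and covariance operator $\Gamma$ on $L^2([0,1])$. One observes
\begin{equation}\label{DiscPar}
\tilde Y_i=\Sigma^{1/2}G_{i/n}+\varepsilon_i,\quad i=1,\ldots,n,
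\end{equation}
with i.i.d.\ errors $\varepsilon_i\sim\NN(0,\eta^2I_d)$, $\eta>0$, independent of $G$. In terms of the eigenvalues $(\lambda_p)_{p\geq1}$ of $\Gamma$, the associated sequence space model consists of independent vectors
\begin{equation}\label{SeqPar}
Y_p\sim\NN\big(0,\lambda_p\Sigma+\tfrac{\eta^2}{n}I_d\big),\quad p\geq1.
\end{equation}

\begin{assumption}[$G(\beta)$]\label{AssG}
For some $\beta\in(1,2)$, $\kappa$ belongs to the Sobolev--Slobodeckij space $H^\beta([0,1]^2)$, whose elements are always taken in their continuous version.
\end{assumption}
\begin{assumption}[$\lambda(\delta)$]\label{AssL}
All $\lambda_p$ are positive, and there is $\delta>1$ such that $\lambda_{\lfloor ap\rfloor}/\lambda_p\to a^{-\delta}$ as $p\to\infty$, for every $a>0$.
\end{assumption}

The rate is any sequence $r_n\to0$ with $n\lambda_{\lfloor r_n^{-2}\rfloor}\to\zeta^\delta$ for some $\zeta\in(0,\infty)$. For Brownian motion one may take $r_n=n^{-1/4}$ and $\zeta=1/\pi$.

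\subsection{Parametric main result}
Consider a target $\psi(\Sigma)\in\R^{d'}$ such that, for some $\nabla\psi_\Sigma\in\R^{d'\times d^2}$,
\[r_n^{-1}(\psi(\Sigma+r_nH)-\psi(\Sigma))\to\nabla\psi_\Sigma\vc(H),\quad H\in\HH.\]

\begin{theorem}\label{ThmPar}
Grant Assumptions~\ref{AssG} and \ref{AssL}. In each of the models \eqref{DiscPar} and \eqref{SeqPar}, regular estimators satisfy, under $P^n_{\Sigma+r_nH}$ with $H\in\HH$,
\[r_n^{-1}(\hat\vartheta_n-\psi(\Sigma+r_nH))\overset{d}{\to}\NN\big(0,\tfrac14\nabla\psi_\Sigma\,\II(\Sigma)^{-1}\ZZ\,\nabla\psi_\Sigma^\top\big)\ast R\]
for some law $R$, where
\begin{equation}\label{InfoPar}
\II(\Sigma):=\frac{\zeta}{4\eta^{2/\delta}}\int_0^\infty\big((\Sigma+x^\delta I_d)^{-1}\big)^{\otimes2}\,dx.
\end{equation}
\end{theorem}

\begin{remark}
With $\HH=\Sym$ this is Theorem~2.3 of \citet{Holtz}, and \eqref{InfoPar} is the matrix of his Theorem~3.3. Two misprints have been corrected: the position of the transpose, and the upper limit of integration, which is printed as $1$ in that statement but is $\infty$ in its proof.
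\end{remark}

\subsection{Semi-parametric asynchronous model}
Let $X_t=X_0+\int_0^t\Sigma^{1/2}(s)\,dB_s$, where $B$ is a standard Brownian motion in $\R^d$, and $X_0$ is independent of $B$ with a law not depending on $\Sigma$. The data are
\begin{equation}\label{DiscSemi}
Y_{i,j}=(X_{t_{i,j}})_j+\varepsilon_{i,j},\quad 1\leq i\leq n_j,\ 1\leq j\leq d,
\end{equation}
where the errors $\varepsilon_{i,j}\sim\NN(0,\eta_j^2)$, $\eta_j>0$, are independent of each other and of $X$. Here $n:=\min_jn_j\to\infty$, $n/n_j\to\nu_j\in(0,1]$ and $r_n:=n^{-1/4}$.

\begin{assumption}[$F$]\label{AssF}
We have $t_{i,j}=F_j^{-1}(i/n_j)$, $0\leq i\leq n_j$, where $F_j\in C^1([0,1])$, $F_j(0)=0$, $F_j(1)=1$ and $F_j'>0$.
\end{assumption}

The local noise level is $\Xi:=\diag\big(\eta_j(\nu_j/F_j')^{1/2}\big)_{1\leq j\leq d}$. For $m\to\infty$ with $m=o(\sqrt n)$, the associated sequence space model consists of independent vectors
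\begin{equation}\label{SeqSemi}
Y_{pk}\sim\NN\big(0,(\pi pm)^{-2}\Sigma(k/m)+n^{-1}\Xi^2(k/m)\big),\quad p\geq1,\ 0\leq k<m.
\end{equation}

\subsection{Semi-parametric main result}
The target is $\psi(\Sigma)=\int_0^1W(\Sigma)(t)\,dt\in\R^{d^2}$, where for some $\nabla W_\Sigma\in L^2([0,1],\R^{d^2\times d^2})$
\[n^{1/4}\big(W(\Sigma+n^{-1/4}H)-W(\Sigma)\big)\to\nabla W_\Sigma\vc(H)\quad\text{in }L^2,\quad H\in\HH.\]

\begin{theorem}\label{ThmSemi}
Let $\Sigma$ be continuous and positive definite, and grant Assumption~\ref{AssF}. In each of the models \eqref{DiscSemi} and \eqref{SeqSemi}, regular estimators satisfy, under $P^n_{\Sigma+n^{-1/4}H}$ with $H\in\HH$,
\[n^{1/4}(\hat\vartheta_n-\psi(\Sigma+n^{-1/4}H))\overset{d}{\to}\NN\Big(0,\frac14\int_0^1(\nabla W_\Sigma\,\II_\Sigma^{-1}\ZZ\,\nabla W_\Sigma^\top)(t)\,dt\Big)\ast R\]
for some law $R$, where
\begin{equation}\label{InfoSemi}
\II_\Sigma^{-1}=8\big(\Sigma_\Xi^{1/2}\otimes\Sigma+\Sigma\otimes\Sigma_\Xi^{1/2}\big),\qquad\Sigma_\Xi^{1/2}:=\Xi(\Xi^{-1}\Sigma\Xi^{-1})^{1/2}\Xi.
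\end{equation}
\end{theorem}

\begin{remark}
Theorem~2.13 of \citet{Holtz} is the case $\HH=H^\beta([0,1],\Sym)$, $\beta>1/2$. There it is assumed in addition that $\|\Sigma\|_{H^\beta}\leq M$ and that the $F_j'$ are H\"older continuous of an order above $\beta$. We allow cones so that the alternatives may also be confined to this ball when $\Sigma$ lies on its boundary: the directions $a(A-\Sigma)$ with $a\geq0$ and $\|A\|_{H^\beta}\leq M$ form a convex cone that spans $H^\beta$.
\end{remark}

\section{Analysis of the parametric model}\label{SecPar}
The first two subsections apply to both choices of $\VV$. Their proofs are in Appendix~\ref{AppPar}.

\subsection{Local asymptotic normality}
\begin{definition}
A \emph{linear covariance model} is a family $P^n_A=\NN(0,\Id+K_n(A))$, $A\in\VV_+$, where $K_n$ maps $\VV$ linearly to symmetric trace class matrices and $K_n(A)\geq0$ whenever $A\geq0$. The matrices are finite, or block diagonal with countably many blocks of size $d$.
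\end{definition}

All four models above (with $X_0=0$) take this form once every observation is divided by the standard deviation of its noise.

\begin{proposition}\label{PropLAN}
In a linear covariance model, suppose that for some $r_n\to0$ and some linear functionals $\ell_n$ on $\VV$
\begin{equation}\label{Crit}
r_n^2D(K_n(A))-\ell_n(A)\to\Phi(A)\in\R,\quad A\in\VV_+.
\end{equation}
Let $H\in\VV$ be such that $\|H\|_\Sigma^2:=-\frac12\partial_s^2\Phi(\Sigma+sH)|_{s=0}$ exists. Then, under $P^n_\Sigma$,
\begin{equation}\label{LAN}
\log\frac{dP^n_{\Sigma+r_nH}}{dP^n_\Sigma}=\Delta_n(H)-\tfrac12\|H\|_\Sigma^2+o_P(1),\qquad\Delta_n(H)\overset{d}{\to}\NN(0,\|H\|_\Sigma^2),
\end{equation}
where $\Delta_n(H)$ is linear in $H$.
\end{proposition}

Our limits $\Phi$ are integrals of log-determinants. Their Hessians are obtained from the following identity for symmetric $d\times d$-matrices $C>0$ and $H$:
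\begin{equation}\label{Hess}
-\tfrac12\partial_s^2\log\det(C+sH)\big|_{s=0}=\tfrac12\tr\big((C^{-1}H)^2\big)=\tfrac14\vc(H)^\top(C^{-1})^{\otimes2}\ZZ\vc(H).
\end{equation}
The step from LAN to the lower bounds is the H\'ajek--Le Cam convolution theorem, which we state in the form needed. In the parametric case the functions $H$, $\II$ and $\Psi$ below are constant.

\begin{proposition}\label{PropConv}
Let $\II(t)$ be positive definite, continuous in $t$ and commuting with $\ZZ$, and let $\Psi\in L^2([0,1],\R^{d'\times d^2})$. Suppose that for all $H\in\HH$ the expansion \eqref{LAN} holds with $\Delta_n$ linear and $\|H\|_\Sigma^2=\int_0^1\vc(H)^\top\II\ZZ\vc(H)\,dt$, and that
\[r_n^{-1}(\psi(\Sigma+r_nH)-\psi(\Sigma))\to\dot\psi(H):=\int_0^1\Psi\vc(H)\,dt.\]
Then the limit law of regular estimators has the form $\NN(0,V)\ast R$ with $V=\frac14\int_0^1\Psi\II^{-1}\ZZ\Psi^\top dt$.
\end{proposition}

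\subsection{Comparison of determinants}
\begin{lemma}\label{LemDet}
Covariance operators $K$ and $L$ on the same Hilbert space satisfy
\begin{itemize}
\item[(i)] $D(K)\leq D(K+L)\leq D(K)+D(L)$,
\item[(ii)] $|D(K)-D(L)-\tr(K-L)|\leq\|K-L\|\big(D(L)^{1/2}+\|K-L\|\big)$.
\end{itemize}
\end{lemma}

Part (ii) handles the discretisation in both theorems. Given orthonormal functions $e_i\in L^2([0,1],\R^d)$, we identify a finite matrix $(K_{ii'})$ with the integral operator with kernel $\sum_{i,i'}K_{ii'}e_i(s)e_{i'}(t)^\top$. This does not change $D(K)$. If $L_n(A)$ are covariance operators on that space which depend linearly on $A$, then (ii) shows that
\begin{equation}\label{Transfer}
r_n\|K_n(A)-L_n(A)\|\to0\quad\text{and}\quad r_n^2D(L_n(A))\to\Phi(A),\qquad A\in\VV_+,
\end{equation}
imply \eqref{Crit}, with $\ell_n(A)=r_n^2\tr(K_n(A)-L_n(A))$. This trace never has to be estimated.

\subsection{Verification of Theorem~\ref{ThmPar}}
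\begin{proof}
\emph{Sequence space.} In model \eqref{SeqPar} the blocks of $K_n(A)$ are $n\eta^{-2}\lambda_pA$. With $q_n:=\lfloor r_n^{-2}\rfloor$,
\[r_n^2D(K_n(A))=r_n^2q_n\int_0^\infty\log\det\big(I_d+\eta^{-2}n\lambda_{\lceil xq_n\rceil}A\big)\,dx.\]
Fix $\epsilon\in(0,\delta-1)$. By \eqref{Potter}, $n\lambda_{\lceil xq_n\rceil}$ tends to $\zeta^\delta x^{-\delta}$ and is at most a constant multiple of $x^{-\delta-\epsilon}\vee x^{-\delta+\epsilon}$. Dominated convergence and a rescaling of $x$ give
\begin{equation}\label{PhiPar}
r_n^2D(K_n(A))\to\Phi(A):=\zeta\eta^{-2/\delta}\int_0^\infty\log\det(I_d+x^{-\delta}A)\,dx.
\end{equation}

\emph{Discrete observations.} The operator $L_n(A)$ with kernel $n\eta^{-2}\kappa(s,t)A$ has the non-zero eigenvalues of the block matrix just considered, so $r_n^2D(L_n(A))\to\Phi(A)$. In model \eqref{DiscPar} use the orthonormal functions $\sqrt n\,\mathbf 1_{((i-1)/n,i/n]}$ in each coordinate. Then $K_n(A)$ has kernel $n\eta^{-2}\kappa_n(s,t)A$, where $\kappa_n(s,t):=\kappa(\lceil ns\rceil/n,\lceil nt\rceil/n)$. Summing the Sobolev inequality \eqref{Sob} over the $n^2$ squares $Q$ of the grid yields
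\begin{equation}\label{KerPar}
n^2\|\kappa_n-\kappa\|_{L^2}^2\leq\sum_Q\sup_{x,y\in Q}|\kappa(x)-\kappa(y)|^2\leq C_\beta\sum_QE_Q(\kappa)\leq C_\beta E_{[0,1]^2}(\kappa)<\infty.
\end{equation}
Hence $\|K_n(A)-L_n(A)\|=\OO(1)$ and \eqref{Transfer} holds.

\emph{Information.} Both models thus satisfy \eqref{Crit} with $\Phi$ from \eqref{PhiPar}. For $A=\Sigma+sH$ and small $|s|$, the first two $s$-derivatives of the integrand are uniformly $\OO((1+x^\delta)^{-1})$, so we may differentiate under the integral. By \eqref{Hess} with $C=\Sigma+x^\delta I_d$ we get $\|H\|_\Sigma^2=\vc(H)^\top\II(\Sigma)\ZZ\vc(H)$. The matrix \eqref{InfoPar} is positive definite and commutes with $\ZZ$, so Propositions~\ref{PropLAN} and \ref{PropConv} finish the proof.
\end{proof}

Assumption~\ref{AssG} entered only through \eqref{KerPar}. It can be replaced by the weaker condition $nr_n\|\kappa_n-\kappa\|_{L^2}\to0$.

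\begin{example}
For fractional Brownian motion with Hurst index $\alpha\in(0,1)$, the sequence $p^{2\alpha+1}\lambda_p$ has a finite positive limit \citep{CK}, so $r_n^2=n^{-1/(2\alpha+1)}$. \citet{Holtz} requires $\alpha>1/4$, but the bound of Theorem~\ref{ThmPar} holds in model \eqref{DiscPar} for every $\alpha$. For $\alpha\geq1/2$ the kernel is Lipschitz. For $\alpha<1/2$ write $2\kappa(s,t)=g(s)+g(t)-g(|s-t|)$ with $g(v)=(v\vee0)^{2\alpha}$. Rounding changes each term $g(v)$ by at most $g(v+1/n)-g(v-1/n)$. This function has supremum $\OO(n^{-2\alpha})$ and integral $\OO(n^{-1})$ over $[0,1]$. Therefore $n^2\|\kappa_n-\kappa\|_{L^2}^2=\OO(n^{1-2\alpha})=o(r_n^{-2})$. For $d=1$, LAN in the whole range of $\alpha$ is known from \citet{ST}.
\end{example}

\section{Semi-parametric efficiency under asynchronicity}\label{SecSemi}
\subsection{Bracketing by Brownian bridges}
Euler's product $\sinh(x)/x=\prod_{p\geq1}(1+x^2/(\pi p)^2)$ gives
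\begin{equation}\label{Euler}
\frac1{\sqrt n}\sum_{p\geq1}\log\Big(1+\frac{na}{(\pi pm)^2}\Big)=\frac1{\sqrt n}\log\frac{\sinh(\sqrt{na}/m)}{\sqrt{na}/m}=\frac{\sqrt a}{m}\,(1+o(1)),
\end{equation}
uniformly for $a$ bounded away from zero, whenever $m=o(\sqrt n)$. This includes fixed $m$.

For a bounded function $w$ on $[0,1]$ with values in the diagonal matrices, let $T(w,A)$ be the operator on $L^2([0,1],\R^d)$ with kernel
\[w(s)\Big(\int_0^{s\wedge t}A(u)\,du\Big)w(t).\]
It is the covariance operator of the process $w(t)\int_0^tA^{1/2}dB$. The numbers $(\pi pm)^{-2}$ in \eqref{Euler} are the eigenvalues of a Brownian bridge on an interval of length $1/m$. Cutting the process into such bridges leads to the next result, proved in Appendix~\ref{AppSemi}.

\begin{proposition}\label{PropWeyl}
Let $A,w,w_n\in\VV_+$, where $w$ and $w_n$ are diagonal and $w_n\to w$ uniformly. Then
\[n^{-1/2}D\big(nT(w_n,A)\big)\to\int_0^1\tr\big((wAw)^{1/2}\big)\,dt.\]
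\end{proposition}

\subsection{Verification of Theorem~\ref{ThmSemi}}
\begin{proof}
We show that both models satisfy \eqref{Crit} with $r_n^2=n^{-1/2}$ and
\[\Phi(A):=\int_0^1\tr\big((\Xi^{-1}A\Xi^{-1})^{1/2}\big)\,dt.\]

\emph{Sequence space.} In model \eqref{SeqSemi} the blocks of $K_n(A)$ are $n(\pi pm)^{-2}(\Xi^{-1}A\Xi^{-1})(k/m)$. By \eqref{Euler}, $n^{-1/2}D(K_n(A))$ is $1+o(1)$ times a Riemann sum for $\Phi(A)$.

\emph{Discrete observations.} Adding $X_0$ to the data \eqref{DiscSemi} only enlarges the class of estimators, and the likelihood ratios are then those of the variables $Y_{i,j}-(X_0)_j$. So it suffices to prove LAN for $X_0=0$. Put
\[w_n:=\diag(w_{n,j})_{1\leq j\leq d},\qquad w_{n,j}:=\eta_j^{-1}(n_jF_j'/n)^{1/2},\qquad L_n(A):=nT(w_n,A).\]
Since $w_n\to\Xi^{-1}$ uniformly, Proposition~\ref{PropWeyl} gives $n^{-1/2}D(L_n(A))\to\Phi(A)$.

The functions $(n_jF_j')^{1/2}\mathbf 1_{(t_{i-1,j},t_{i,j}]}$, placed in coordinate $j$, are orthonormal. With respect to them, the kernel of $K_n(A)$ has the $(j,l)$-entry
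\[n\,w_{n,j}(s)\,w_{n,l}(t)\int_0^{\tau_j(s)\wedge\tau_l(t)}A_{jl}(u)\,du,\]
where $\tau_j(s):=t_{i,j}$ for $s\in(t_{i-1,j},t_{i,j}]$. The kernel of $L_n(A)$ is the same expression with upper limit $s\wedge t$. As $0\leq\tau_j(s)-s\leq(n\min F_j')^{-1}$, the two kernels differ by $\OO(1)$ uniformly. Hence $\|K_n(A)-L_n(A)\|=\OO(1)$ and \eqref{Transfer} holds.

\emph{Information.} For $a,b>0$ we have the elementary integrals
\[\int_0^\infty\log(1+a/x^2)\,dx=\pi\sqrt a,\qquad\int_0^\infty\frac{dx}{(a+x^2)(b+x^2)}=\frac{\pi}{2(\sqrt a\,b+a\sqrt b)}.\]
By the first, $\Phi(A)=\pi^{-1}\int_0^1\int_0^\infty\log\det(I_d+x^{-2}\Xi^{-1}A\Xi^{-1})\,dx\,dt$. Differentiate under the integral as before and use \eqref{Hess} with $C=\Sigma+x^2\Xi^2$. This gives $\|H\|_\Sigma^2=\int_0^1\vc(H)^\top\II_\Sigma\ZZ\vc(H)\,dt$ with
\[\II_\Sigma=\frac1{4\pi}\int_0^\infty\big((\Sigma+x^2\Xi^2)^{-1}\big)^{\otimes2}dx.\]
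This matrix is positive definite, continuous in $t$, and commutes with $\ZZ$. Write $S:=\Xi^{-1}\Sigma\Xi^{-1}$. The second integral, applied in an eigenbasis of $S$, shows that
\[\II_\Sigma^{-1}=8\,\Xi^{\otimes2}\big(S^{1/2}\otimes S+S\otimes S^{1/2}\big)\,\Xi^{\otimes2},\]
which is \eqref{InfoSemi}. Propositions~\ref{PropLAN} and \ref{PropConv}, with $\Psi=\nabla W_\Sigma$, finish the proof.
\end{proof}

\appendix
\section{Contiguity, regular variation and Sobolev embedding}
\subsection{Le Cam's third lemma}
If $(S_n,\log(dQ_n/dP_n))$ converges in law under $P_n$ to $(S,\Lambda)$ and $\E[e^\Lambda]=1$, then $\E_{Q_n}[g(S_n)]\to\E[g(S)e^\Lambda]$ for every bounded continuous $g$, cf.\ \citet[Lemma~6.4 and Theorem~6.6]{vdV}.

\subsection{Regular variation}
Grant Assumption~\ref{AssL}. The uniform convergence theorem and Potter's bound \citep[Theorems~1.5.2, 1.5.6 and 1.9.5]{BGT} give, for all $x,\epsilon>0$,
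\begin{equation}\label{Potter}
\lim_{q\to\infty}\frac{\lambda_{\lceil xq\rceil}}{\lambda_q}=x^{-\delta},\qquad\frac{\lambda_p}{\lambda_q}\leq C_\epsilon\big((p/q)^{-\delta-\epsilon}\vee(p/q)^{-\delta+\epsilon}\big),\quad p,q\geq1.
\end{equation}

\subsection{Sobolev embedding}
For $\beta\in(1,2)$, $f\in H^\beta([0,1]^2)$ and any axis-parallel square $Q\subseteq[0,1]^2$,
\begin{equation}\label{Sob}
\sup_{x,y\in Q}|f(x)-f(y)|^2\leq C_\beta E_Q(f),\quad E_Q(f):=\int_Q|\nabla f|^2+\int_Q\int_Q\frac{|\nabla f(x)-\nabla f(y)|^2}{|x-y|^{2\beta}}\,dx\,dy.
\end{equation}
For the unit square, apply the continuous embedding $H^\beta\subset C([0,1]^2)$ \citep[Section~1.4.4]{Grisvard} to $f-\int f$, and use Poincar\'e's inequality $\|f-\int f\|_{L^2}\leq C\|\nabla f\|_{L^2}$. Rescaling a square of side $h$ to unit size leaves the first term of $E_Q$ unchanged and multiplies the second by $h^{2\beta-2}\leq1$. So the same constant serves for all $Q$.

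\section{Proofs of parametric results}\label{AppPar}
\subsection{Local asymptotic normality}
\begin{proof}[Proof of Proposition~\ref{PropLAN}]
Choose $c>0$ with $-c\Sigma\leq H\leq c\Sigma$, so that $\Sigma+sH\in\VV_+$ for $|s|<1/c$. Put $C_n:=\Id+K_n(\Sigma)$ and $M_n:=C_n^{-1/2}K_n(H)C_n^{-1/2}$. The eigenvalues $b_i=b_{n,i}$ of $M_n$ are absolutely summable. They satisfy $|b_i|\leq c$, because $\pm K_n(H)\leq cK_n(\Sigma)\leq cC_n$. From $\Id+K_n(\Sigma+sH)=C_n^{1/2}(\Id+sM_n)C_n^{1/2}$ we obtain
\[D(K_n(\Sigma+sH))=D(K_n(\Sigma))+\sum_i\log(1+sb_i).\]
Taking second differences in \eqref{Crit} removes $\ell_n$ and gives, for $0<s<1/c$,
\[-r_n^2\sum_i\log(1-s^2b_i^2)\to g(s):=2\Phi(\Sigma)-\Phi(\Sigma+sH)-\Phi(\Sigma-sH).\]
Since $y\leq-\log(1-y)\leq y/(1-y)$ on $[0,1)$, the lower and upper limits of $r_n^2\sum_ib_i^2$ lie between $(1-c^2s^2)g(s)/s^2$ and $g(s)/s^2$. Both bounds tend to $2\|H\|_\Sigma^2$ as $s\to0$. The numbers $x_i:=r_nb_i$ therefore satisfy
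\begin{equation}\label{Eig}
\sup_i|x_i|\to0,\qquad\sum_ix_i^2\to2\|H\|_\Sigma^2.
\end{equation}

Let $Y$ denote the data, and let $Z_i$ be the coordinates of $C_n^{-1/2}Y$ in an orthonormal eigenbasis of $M_n$, chosen block by block. They are independent, with law $\NN(0,1)$ under $P^n_\Sigma$ and $\NN(0,1+x_i)$ under $P^n_{\Sigma+r_nH}$. Thus, using Kakutani's theorem if there are infinitely many,
\[\Lambda_n:=\log\frac{dP^n_{\Sigma+r_nH}}{dP^n_\Sigma}=\frac12\sum_i\Big(\frac{x_iZ_i^2}{1+x_i}-\log(1+x_i)\Big).\]
The variable
\[\Delta_n(H):=\frac12\sum_ix_i(Z_i^2-1)=\frac{r_n}2\Big(Y^\top C_n^{-1}K_n(H)C_n^{-1}Y-\tr\big(C_n^{-1}K_n(H)\big)\Big)\]
is linear in $H$. By \eqref{Eig} and Lyapunov's theorem it converges in law to $\NN(0,\|H\|_\Sigma^2)$. Finally, $\Lambda_n-\Delta_n(H)$ has variance $\frac12\sum_ix_i^4/(1+x_i)^2\to0$ and mean
\[\frac12\sum_i\Big(\frac{x_i}{1+x_i}-\log(1+x_i)\Big)=-\frac14\sum_ix_i^2\,(1+o(1))\to-\frac12\|H\|_\Sigma^2.\qedhere\]
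\end{proof}

\subsection{Convolution theorem}
The following is Bickel's classical argument, cf.\ \citet[Section~2.3]{BKRW}. It is included for completeness and to cover cones.

\begin{proof}[Proof of Proposition~\ref{PropConv}]
On $\Sym$, respectively $L^2([0,1],\Sym)$, the norm $\|\cdot\|_\Sigma$ is equivalent to the usual one. For $u\in\R^{d'}$ define $G_u$ in this space by $\vc(G_u):=\frac14\ZZ\II^{-1}\Psi^\top u$. Since $\ZZ\vc(H)=2\vc(H)$ for symmetric $H$, we have $\langle G_u,H\rangle_\Sigma=u^\top\dot\psi(H)$ and $\|G_u\|_\Sigma^2=u^\top Vu$.

Choose linearly independent $H_1,H_2,\ldots\in\HH$ with dense span. For fixed $N$ let $J$ be the Gram matrix of $H_1,\ldots,H_N$, and let $U$ have the columns $\dot\psi(H_1),\ldots,\dot\psi(H_N)$. Under $P^n_\Sigma$ the pair formed by $r_n^{-1}(\hat\vartheta_n-\psi(\Sigma))$ and $(\Delta_n(H_i))_{i\leq N}$ is tight, so it converges in law along a subsequence to some $(S,\Delta)$. Regularity and Le Cam's third lemma in the direction $\sum_ih_iH_i$ give
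\[\varphi(u):=\E[e^{\mathrm iu^\top S}]=\E\big[\exp\big(\mathrm iu^\top(S-Uh)+h^\top\Delta-\tfrac12h^\top Jh\big)\big],\quad h\in[0,\infty)^N.\]
The coordinates of $\Delta$ are Gaussian, so the right-hand side is entire in $h$ and the identity extends to $h\in\mathbb C^N$. The choice $h=-\mathrm iJ^{-1}U^\top u$ yields
\[\varphi(u)\exp\big(\tfrac12u^\top UJ^{-1}U^\top u\big)=\E\big[e^{\mathrm iu^\top(S-UJ^{-1}\Delta)}\big].\]
Here $u^\top UJ^{-1}U^\top u$ is the squared norm of the projection of $G_u$ onto the span of $H_1,\ldots,H_N$. It tends to $u^\top Vu$ as $N$ increases to the dimension of the space. By L\'evy's continuity theorem, $\varphi(u)e^{u^\top Vu/2}$ is the characteristic function of a law $R$.
\end{proof}

\subsection{Comparison of determinants}
\begin{proof}[Proof of Lemma~\ref{LemDet}]
Jacobi's formula for the derivative of a determinant, which is valid for trace class operators \citep[Section~IV.1]{GK}, reads
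\[D(K)-D(L)=\int_0^1\tr\big((\Id+L_s)^{-1}(K-L)\big)\,ds,\qquad L_s:=L+s(K-L)\geq0.\]
In particular $D(K+L)-D(K)=\int_0^1\tr((\Id+K+sL)^{-1}L)\,ds$, and (i) follows from $0\leq(\Id+K+sL)^{-1}\leq(\Id+sL)^{-1}$. For (ii) write
\[\Id-(\Id+L_s)^{-1}=L(\Id+L)^{-1}+s(\Id+L)^{-1}(K-L)(\Id+L_s)^{-1}.\]
The Hilbert--Schmidt norm of this operator is at most $D(L)^{1/2}+\|K-L\|$, because $(y/(1+y))^2\leq\log(1+y)$ for $y\geq0$. Now subtract $\tr(K-L)$ in Jacobi's formula and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of semi-parametric results}\label{AppSemi}
\begin{proof}[Proof of Proposition~\ref{PropWeyl}]
\emph{Step functions.} We first prove the same limit when $w_n=w$ and, for a fixed $m$, the functions $w$ and $A$ take constant positive-definite values $w_k$ and $A_k$ on $[k/m,(k+1)/m)$. Let $\bar X$ be the linear interpolation of $X_t=\int_0^tA^{1/2}dB$ at the points $k/m$. On the $m$ blocks, $X-\bar X$ consists of Brownian bridges with covariance matrices $A_k$, independent of each other and of $\bar X$. Hence $T(w,A)=T^\circ+\bar T$, where $T^\circ$ and $\bar T$ are the covariance operators of $w(X-\bar X)$ and $w\bar X$.

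The eigenvalues of $T^\circ$ are $a(\pi pm)^{-2}$, $p\geq1$, where $a$ runs through the eigenvalues of the matrices $w_kA_kw_k$. So \eqref{Euler} gives $n^{-1/2}D(nT^\circ)\to\int_0^1\tr((wAw)^{1/2})\,dt$. The operator $\bar T$ has finite rank and does not depend on $n$. Lemma~\ref{LemDet}(i) therefore gives
\[0\leq D(nT(w,A))-D(nT^\circ)\leq D(n\bar T)=\OO(\log n),\]
which proves the claim for step functions.

\emph{Monotonicity.} By Lemma~\ref{LemDet}(i), $D(nT(w,A))$ is increasing in $A$. It is also increasing in the diagonal weight $w\geq0$. Indeed, with $T:=T(I_d,A)$, the operator $T(w,A)=wTw$ has the same non-zero eigenvalues as $T^{1/2}w^2T^{1/2}$.

\emph{General case.} Given a small $\epsilon>0$, choose $m$ so large that $w$ and $A$ vary by less than $\epsilon/2$ on each block. Put
\[w^\pm(t):=w(\lfloor mt\rfloor/m)\pm\epsilon I_d,\qquad A^\pm(t):=A(\lfloor mt\rfloor/m)\pm\epsilon I_d.\]
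Then $0<A^-\leq A\leq A^+$ and, for large $n$, $0<w^-\leq w_n\leq w^+$. By the first two steps, the lower and upper limits of $n^{-1/2}D(nT(w_n,A))$ lie between the two numbers $\int_0^1\tr((w^\pm A^\pm w^\pm)^{1/2})\,dt$. Both tend to $\int_0^1\tr((wAw)^{1/2})\,dt$ as $\epsilon\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Bibinger et~al.(2014)]{BHMR}
M.~Bibinger, N.~Hautsch, P.~Malec and M.~Rei\ss. Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. \emph{Ann. Statist.} 42, 1312--1346, 2014.

\bibitem[Bickel et~al.(1993)]{BKRW}
P.~J. Bickel, C.~A.~J. Klaassen, Y.~Ritov and J.~A. Wellner. \emph{Efficient and Adaptive Estimation for Semiparametric Models}. Johns Hopkins University Press, 1993.

\bibitem[Bingham et~al.(1989)]{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1989.

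\bibitem[Bryc(1993)]{Bryc}
W.~Bryc. A remark on the connection between the large deviation principle and the central limit theorem. \emph{Statist. Probab. Lett.} 18, 253--256, 1993.

\bibitem[Chigansky and Kleptsyna(2018)]{CK}
P.~Chigansky and M.~Kleptsyna. Exact asymptotics in eigenproblems for fractional Brownian covariance operators. \emph{Stochastic Process. Appl.} 128, 2007--2059, 2018.

\bibitem[Courant and Hilbert(1953)]{CH}
R.~Courant and D.~Hilbert. \emph{Methods of Mathematical Physics}, Vol.~I. Interscience, 1953.

\bibitem[Gloter and Jacod(2001)]{GJ}
A.~Gloter and J.~Jacod. Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM Probab. Stat.} 5, 225--242, 2001.

\bibitem[Gohberg and Krein(1969)]{GK}
I.~C. Gohberg and M.~G. Krein. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. American Mathematical Society, 1969.

\bibitem[Grisvard(1985)]{Grisvard}
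P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem[Holtz(2018)]{Holtz}
S.~Holtz. Asymptotic efficiency for covariance estimation under noise and asynchronicity. arXiv:1809.02360, 2018.

\bibitem[Ogihara(2018)]{Ogihara}
T.~Ogihara. Parametric inference for nonsynchronously observed diffusion processes in the presence of market microstructure noise. \emph{Bernoulli} 24, 3318--3383, 2018.

\bibitem[Rei\ss{}(2011)]{Reiss}
M.~Rei\ss. Asymptotic equivalence for inference on the volatility from noisy observations. \emph{Ann. Statist.} 39, 772--802, 2011.

\bibitem[Sabel and Schmidt-Hieber(2014)]{SSH}
T.~Sabel and J.~Schmidt-Hieber. Asymptotically efficient estimation of a scale parameter in Gaussian time series and closed-form expressions for the Fisher information. \emph{Bernoulli} 20, 747--774, 2014.

\bibitem[Szymanski and Takabatake(2023)]{ST}
G.~Szymanski and T.~Takabatake. Asymptotic efficiency for fractional Brownian motion with general noise. arXiv:2311.18669, 2023.

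\bibitem[van der Vaart(1998)]{vdV}
A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\end{thebibliography}
\end{document}
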